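\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{{\bf V}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\non}{{\rm non}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\can}{{}^{\omega}2}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\vare}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

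\theoremstyle{remark}
\newtheorem{context}[theorem]{Context}

\begin{document}

\title{Around liftings of {\tt Aut}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Consistently, the automorphism group of Lebesgue measure cannot be lifted
  to a group of point transformations, Borel or not. This solves T\"ornquist
  \cite[Problem 4.1]{To11} and shows that a question of Glasner, Tsirelson
  and Weiss is independent of ZFC. It is also consistent that a lifting
  exists but no lifting consists of Borel maps.
\end{abstract}

\maketitle

\section{Introduction}
An element of the group $\Aut$ of automorphisms of Lebesgue measure is a
class of transformations which are equal almost everywhere. Can one pick a
transformation from each class so that the group law holds at every point?
For locally compact Polish subgroups of $\Aut$ this is possible by Mackey
\cite{Ma62}, and the resulting action is jointly Borel. Glasner, Tsirelson
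and Weiss \cite{GTW05} proved that the whole group has no jointly Borel
action of this kind. Their work left the question what happens when $\Aut$
is treated as an abstract group, so that the choice may be arbitrary (see
\cite[Question 1.1]{To11}).

T\"ornquist \cite{To11} showed that under CH there is such a choice, a
\emph{lifting}, consisting of Borel maps. In \cite[Problem 4.1]{To11} he
asked whether it is consistent that there is none, and in the same section he
asked about the extensions by $\aleph_2$ Cohen or random reals. The pattern
for these questions is the measure algebra. It has a Borel lifting under CH
and in the Cohen model (Carlson, Frankiewicz and Zbierski \cite{CFZ94}),
consistently it has no Borel lifting (Shelah \cite{Sh83}), and in ZFC it has
a lifting by Lebesgue measurable sets (von Neumann \cite{vN31}). We solve
T\"ornquist's problem, and we show that for $\Aut$ even the counterpart of
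von Neumann's theorem is unprovable.

Section 2 deals with arbitrary liftings. There is one if $\cov(\cM)=\gc$
(Proposition \ref{positive}), and there is none if $\non(\cN)<\cov(\cN)$
(Theorem \ref{nolifting}), so there is none in the random model. In Section 3
we force that $\cov(\cM)=\gc$ and $\Aut$ has no Borel lifting. Thus the Borel
and the measurable versions of the question are different (Corollary
\ref{separate}).

The method of Section 3 comes from Ros{\l}anowski and Shelah \cite[Section
3]{RoSh14}, who trace it to \cite[Chapter II, Theorem 4.6]{Sh:f}. A Cohen
real cuts a given object in two, and the structure to be refuted has to
prefer one of the parts. This is done along a ladder of Cohen reals. All the
preferences are known below the top of the ladder, where a single real glues
parts together, and yet the tails of the Cohen reals can still be
rewritten. In \cite{RoSh14} the structure is a chain of ideals, and here it
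is a lifting. Theorem \ref{nolifting} uses a measure version of the first
step: a failure of the group law is divided between two random reals, neither
of which reveals it alone, and the lifting has to err on one of the two
sides.
\medskip

\noindent{\bf Notation}\qquad For cardinal invariants and forcing we refer to
Bartoszy\'nski and Judah \cite{BaJu95}. As in \cite{RoSh14}, $p\leq q$ means
that \emph{$q$ is stronger than $p$}.
\medskip

$\bullet$ The letters $\alpha,\beta,\delta,\xi$ stand for ordinals and
$i,j,k,\ell,m,n$ stand for integers. We put $\gc=2^{\aleph_0}$. In $2$ and in
$\can$ addition is taken modulo $2$, and subsets of $\omega$ are identified
with their characteristic functions.

$\bullet$ $\cM$ and $\cN$ are the meager and the null ideal. The least size
of a non-null set is $\non(\cN)$. The least number of null (meager) sets
covering the reals is $\cov(\cN)$ (respectively, $\cov(\cM)$).

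$\bullet$ The unit vectors of $\ell^2$ are $e_i$ (for $i<\omega$). For
sequences $u,v$ of reals, $u\otimes v$ is the matrix with entries $u(i)v(j)$.

$\bullet$ Names carry a dot, and $\bbC_\lambda$ is the forcing which adds
$\lambda$ Cohen reals with finite conditions.

\section{Liftings and $\cM$, $\cN$}

\begin{definition}
\label{liftdef}
Let $\mu$ be an atomless Borel probability measure on a Polish space $X$.
\begin{enumerate}
\item $\Aut$ is the group of measure preserving Borel bijections of $X$
  modulo equality almost everywhere.
\item A \emph{lifting} of $\Aut$ is a homomorphism $h$ from $\Aut$ into the
  group of all permutations of $X$ such that each $h(g)$ agrees with a
  representative of $g$ outside a null set.
\item A lifting $h$ is \emph{Borel} if each $h(g)$ is a Borel map.
\end{enumerate}
If $T$ represents $g$, then we also write $h(T)$ for $h(g)$.
\end{definition}

The values of any lifting are $\mu$--measurable and measure preserving. Any
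two spaces $(X,\mu)$ as above are isomorphic by a measure preserving Borel
bijection (see \cite[Theorem 17.41]{Ke95}), so in each argument we may use
the space which suits it best.

\begin{theorem}[T\"ornquist \cite{To11}]
\label{tornquist}
If CH holds, then $\Aut$ has a Borel lifting.
\end{theorem}

If we give up Borel maps, then much less than CH is enough. The reason is the
following known fact (see Bartoszy\'nski and Shelah \cite{BaSh92}).

\begin{observation}
\label{closednull}
The union of fewer than $\cov(\cM)$ closed null subsets of $\can$ is null.
\end{observation}

\begin{proof}
The sequences $\langle C_n:n<\omega\rangle$ of clopen sets with
$\mu(C_n)\leq 2^{-n}$ form a copy of the Baire space. For a closed null set
$F$, the sequences such that $F\subseteq C_n$ for infinitely many $n$ form a
dense $G_\delta$ set. So one sequence works for all our sets, and
$\bigcap_m\bigcup_{n>m}C_n$ is a null set covering them.
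\end{proof}

\begin{proposition}
\label{positive}
If $\cov(\cM)=\gc$, then $\Aut$ has a lifting.
\end{proposition}

\begin{proof}
Let $X=\can$ and $\Aut=\{g_\alpha:\alpha<\gc\}$, and let $T_\alpha$ represent
$g_\alpha$. We will choose restrictions $t_\alpha$ of $T_\alpha$ with conull
domains and $\sigma$--compact graphs. A \emph{relation} is a sequence
$\langle(\alpha_\ell,i_\ell):1\leq\ell\leq k\rangle$ such that $i_\ell=\pm1$
and $g_{\alpha_k}^{i_k}\cdots g_{\alpha_1}^{i_1}=1$. A \emph{bad path} for it
is a sequence $\langle x_0,\ldots,x_k\rangle$ such that
$x_\ell=t_{\alpha_\ell}^{i_\ell}(x_{\ell-1})$ for $1\leq \ell\leq k$ and
$x_k\neq x_0$. By induction on $\alpha$ we arrange that
\begin{enumerate}
\item[$(\oplus)_\alpha$] no relation with all $\alpha_\ell\leq\alpha$ has a
  bad path.
\end{enumerate}
At stage $\alpha$, Lusin's theorem gives a provisional $t_\alpha$ with conull
domain and $\sigma$--compact graph. Consider a relation with all
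$\alpha_\ell\leq\alpha$. Its bad paths form a $\sigma$--compact subset of
$X^{k+1}$, so the $k+1$ projections of this set are $\sigma$--compact. The
projection onto the coordinate $0$ is null, because
$T_{\alpha_k}^{i_k}\cdots T_{\alpha_1}^{i_1}$ is the identity almost
everywhere. The other projections are its images under measure preserving
bijections, so they are null too. There are fewer than $\gc$ relations to
consider, and hence by \ref{closednull} the union of all these projections is
null. Restrict $t_\alpha$ to a conull $\sigma$--compact set disjoint from
that union. A bad path for a relation involving $\alpha$ would have a term in
$\dom(t_\alpha)$, so no such path remains and $(\oplus)_\alpha$ holds.

Now we apply the usual globalization of a partial action. Let $\sim$ be the
equivalence relation on $\Aut\times X$ generated by
\[(gg_\alpha,x)\sim(g,t_\alpha(x))\qquad\mbox{for }g\in\Aut,\ \alpha<\gc,\
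x\in\dom(t_\alpha).\]
The group $\Aut$ acts on $Y=(\Aut\times X)/{\sim}$ by left multiplication of
the first coordinate. Let $\iota(x)$ be the class of $(1,x)$. A chain
witnessing $(1,x)\sim(1,x')$ consists of steps from $(g,y)$ to
$(gg_\alpha^{-i},t_\alpha^i(y))$. If $x\neq x'$, it gives a relation with a
bad path. Therefore $\iota$ is one-to-one. Also
$g_\alpha\cdot\iota(x)=\iota(t_\alpha(x))$ for $x\in\dom(t_\alpha)$.

Fix a null set $Z\subseteq X$ of size $\gc$. Since $Y\setminus\iota[X\setminus
Z]$ has size $\gc$, there is a bijection $\pi:X\longrightarrow Y$ which agrees
with $\iota$ outside $Z$. Put $h(g)(x)=\pi^{-1}(g\cdot\pi(x))$. Then $h$ is a
homomorphism, and $h(g_\alpha)(x)=T_\alpha(x)$ whenever $x\in\dom(t_\alpha)$
and $x,T_\alpha(x)\notin Z$.
\end{proof}

For the negative result we use the Gaussian measure, as in \cite{GTW05}.
Multiplying an infinite matrix by orthogonal matrices from the left and from
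the right gives two automorphisms which commute almost everywhere. They fail
to commute at matrices for which a certain double series depends on the order
of summation. We will hide such a series in a random matrix.

\begin{context}
\label{gauss}
Until the end of this section $X=\bbR^{\omega\times\omega}$ and $\mu$ is the
product of standard Gaussian measures. We fix a partition of $\omega$ into
finite sets $I_n$ and numbers $d_n$ such that
\[|I_n|\geq 2^n\exp(4^{n+2})\quad\mbox{ and }\quad d_n=2^{-(n+1)/2}\qquad
\mbox{ for }n<\omega.\]
The space $\cX=\prod_{n<\omega}I_n$ carries the product $\nu$ of the uniform
measures.
\end{context}

\begin{definition}
\label{reflections}
Let $a,b\in\cX$.
\begin{enumerate}
\item $u_a$ is the unit vector $\sum_n d_ne_{a(n)}\in\ell^2$.
\item $D_a$ is the set of $x\in X$ such that $\sum_nd_nx(a(n),j)$ converges
  for every $j$, and $D'_b$ is the set of $x\in X$ such that
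  $\sum_nd_nx(i,b(n))$ converges for every $i$.
\item The maps $S_a,T_b:X\longrightarrow X$ are given by
\[\begin{array}{ll}
(S_ax)(i,j)=x(i,j)-2u_a(i)\sum_nd_nx(a(n),j)&\mbox{ for }x\in D_a,\\[3pt]
(T_bx)(i,j)=x(i,j)-2u_b(j)\sum_nd_nx(i,b(n))&\mbox{ for }x\in D'_b,
\end{array}\]
and they are the identity outside $D_a$ and $D'_b$, respectively.
\item $\Omega_{a,b}$ is the set of $x\in D_a\cap D'_b$ such that $T_bx\in
  D_a$, $S_ax\in D'_b$ and $S_aT_bx=T_bS_ax$.
\item $y_{a,b}\in X$ is the matrix with
\[y_{a,b}(a(n),b(n))=\frac{1}{d_n^2},\qquad
y_{a,b}(a(n),b(n+1))=-\frac{1}{d_nd_{n+1}}\qquad(n<\omega),\]
and all other entries equal to $0$. We also put
$y'_{a,b}=-\frac{2}{d_0}\,u_a\otimes e_{b(0)}$.
\end{enumerate}
\end{definition}

All these objects depend on $a,b$ in a Borel way.

\begin{observation}
\label{commute}
Let $a,b\in\cX$.
\begin{enumerate}
\item $D_a$ and $D'_b$ are conull linear subspaces of $X$, on which $S_a$ and
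  $T_b$, respectively, are linear involutions.
\item $S_a$ and $T_b$ preserve $\mu$, and $\mu(\Omega_{a,b})=1$.
\end{enumerate}
\end{observation}

\begin{proof}
(1)\quad The series in \ref{reflections}(2) have independent centered terms
with summable variances, so they converge almost everywhere. Since
$\sum_nd_n^2=1$, applying $S_a$ changes the sign of $\sum_nd_nx(a(n),j)$.
Hence $S_a$ is an involution of $D_a$. The case of $T_b$ is symmetric.
\medskip

\noindent(2)\quad Let $W:\ell^2\otimes\ell^2\longrightarrow L^2(\mu)$ be the
linear isometry sending $e_i\otimes e_j$ to the coordinate $x\mapsto x(i,j)$,
and let $R_a$ be the reflection $v\mapsto v-2\langle v,u_a\rangle u_a$ of
$\ell^2$. The coordinates of $S_a$ are the functions $W(R_ae_i\otimes e_j)$.
They are centered, jointly Gaussian and orthonormal, so $S_a$ preserves
$\mu$. By linearity and continuity, $W(v)\circ S_a=W((R_a\otimes 1)v)$ for
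all $v\in\ell^2\otimes\ell^2$. Likewise $T_b$ preserves $\mu$ and $W(v)\circ
T_b=W((1\otimes R_b)v)$. As $R_a\otimes 1$ and $1\otimes R_b$ commute,
$S_aT_b$ and $T_bS_a$ have the same coordinates almost everywhere.
\end{proof}

\begin{lemma}
\label{defect}
Let $a,b\in\cX$, $x\in\Omega_{a,b}$ and $z=x+y_{a,b}$. Then
\[T_bz=T_bx+y_{a,b},\qquad S_az=S_ax+y_{a,b}+y'_{a,b},\qquad
S_aT_bz\neq T_bS_az.\]
\end{lemma}

\begin{proof}
Write $y,y'$ for $y_{a,b},y'_{a,b}$. The rows and columns of $y$ and the rows
of $y'$ have finite supports, so $y\in D_a\cap D'_b$ and $y'\in D'_b$. By the
definition of $y$, the sum $\sum_nd_ny(i,b(n))$ is $0$ for every $i$. The sum
$\sum_nd_ny(a(n),j)$ is $1/d_0$ for $j=b(0)$, and it is $0$ for all other
$j$. Finally, $\sum_nd_ny'(i,b(n))=-2u_a(i)$. Consequently
\[T_by=y,\qquad S_ay=y+y',\qquad T_by'=y'+4\,u_a\otimes u_b.\]
Linearity now gives the two equalities of the lemma, as well as
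\[S_aT_bz=S_aT_bx+y+y'\quad\mbox{ and }\quad
T_bS_az=T_bS_ax+y+y'+4\,u_a\otimes u_b.\]
Since $S_aT_bx=T_bS_ax$, these two matrices are different.
\end{proof}

The next lemma says that the shift by $y_{a,b}$ cannot be detected when only
one of $a,b$ is known. Its proof is the standard second moment estimate for a
mixture of Gaussian shifts.

\begin{lemma}
\label{hiding}
Let $N\subseteq X$ be a Borel null set.
\begin{enumerate}
\item For every $a\in\cX$, for $\nu$--almost all $b$ we have
  $\mu(N-y_{a,b})=0$.
\item For every $b\in\cX$, for $\nu$--almost all $a$ we have
  $\mu(N-y_{a,b})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(2)\quad Fix $b$ and let $\mu'$ be the distribution of $x+y_{a,b}$, where
$(a,x)$ is distributed according to $\nu\times\mu$. By Fubini's theorem it is
enough to show that $\mu'$ is absolutely continuous with respect to $\mu$.

The finite sets $B_n=I_n\times\{b(n),b(n+1)\}$ are pairwise disjoint,
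$y_{a,b}$ vanishes outside their union, and its restriction to $B_n$ depends
on $a(n)$ only. Call this restriction $\theta_{a(n)}$. The vectors $\theta_i$
(for $i\in I_n$) have disjoint supports and the same squared norm
$c_n=3\cdot4^{n+1}\leq4^{n+2}$. Thus $\mu'$ is the product of the standard
Gaussian measures on the coordinates outside $\bigcup_nB_n$ and of measures on
the spaces $\bbR^{B_n}$, whose densities with respect to the standard Gaussian
measure are
\[L_n(z)=\frac{1}{|I_n|}\sum_{i\in I_n}\exp\big(\langle\theta_i,z\rangle-
c_n/2\big).\]
Since $\int\exp\langle\theta,z\rangle\,d\mu(z)=\exp(\|\theta\|^2/2)$, we get
\[\int L_n^2\,d\mu=\frac{1}{|I_n|^2}\sum_{i,i'\in I_n}\exp\langle\theta_i,
\theta_{i'}\rangle=1+\frac{\exp(c_n)-1}{|I_n|}\leq1+2^{-n}.\]
Let $C=\prod_n(1+2^{-n})<\infty$. The functions $L_n$ are independent, so the
Cauchy--Schwarz inequality gives $\mu'(E)^2\leq C\mu(E)$ for each Borel set
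$E$ depending on finitely many coordinates. By the monotone class theorem the
inequality holds for all Borel sets.
\medskip

\noindent(1)\quad Fix $a$ and repeat the argument with $B_0=\{a(0)\}\times
I_0$ and $B_n=\{a(n-1),a(n)\}\times I_n$ for $n>0$. The restriction of
$y_{a,b}$ to $B_n$ depends on $b(n)$ only, it is supported by the column
$b(n)$, and its squared norm is a constant $c_n\leq 4^{n+1}+2\cdot4^n\leq
4^{n+2}$.
\end{proof}

\begin{theorem}
\label{nolifting}
If $\Aut$ has a lifting, then $\cov(\cN)\leq\non(\cN)$.
\end{theorem}

\begin{proof}
Let $h$ be a lifting. By \ref{commute}(2), the maps $h(S_a)$ and $h(T_b)$
commute for all $a,b\in\cX$. Choose Borel null sets $N_a,N'_b\subseteq X$ such
that $h(S_a)=S_a$ outside $N_a$ and $h(T_b)=T_b$ outside $N'_b$. Define Borel
subsets of $\cX\times X$ by
\[\begin{array}{l}
E_a=\big\{(b,x): x\notin\Omega_{a,b}\ \mbox{ or }\ x+y_{a,b}\in N_a\
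\mbox{ or }\ T_bx+y_{a,b}\in N_a\big\},\\[3pt]
F_b=\big\{(a,x): x+y_{a,b}\in N'_b\ \mbox{ or }\
S_ax+y_{a,b}+y'_{a,b}\in N'_b\big\}.
\end{array}\]
We assume nothing about the way these sets depend on their indices.

\begin{claim}
\label{twosides}
\begin{enumerate}
\item[(i)] All the sets $E_a$ and $F_b$ are $(\nu\times\mu)$--null.
\item[(ii)] If $a,b\in\cX$ and $x\in X$, then $(b,x)\in E_a$ or $(a,x)\in
  F_b$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
(i)\quad Fix $a$. By \ref{hiding}(1), for almost all $b$ the set
$N_a-y_{a,b}$ is null. For such $b$ the section of $E_a$ at $b$ is null by
\ref{commute}(2). Hence $E_a$ is null.

Now fix $b$. By \ref{hiding}(2), for almost all $a$ the set $N'_b-y_{a,b}$ is
null. The matrix $y'_{a,b}$ is square summable, and translations by square
summable matrices preserve $\mu$--null sets (the Cameron--Martin theorem, see
\cite[Section 2.4]{Bo98}). So for such $a$ the set $N'_b-y_{a,b}-y'_{a,b}$ is
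null, and so is its preimage under $S_a$. Hence $F_b$ is null.
\medskip

\noindent(ii)\quad Suppose that both alternatives fail and let $z=x+y_{a,b}$.
Then $x\in\Omega_{a,b}$, and by \ref{defect} we have $z,T_bz\notin N_a$ and
$z,S_az\notin N'_b$. Therefore
\[S_aT_bz=h(S_a)h(T_b)z=h(T_b)h(S_a)z=T_bS_az,\]
contradicting \ref{defect}.
\end{proof}

It remains to divide the variable $x$ between the two sides and to apply the
familiar argument for sets with null sections (compare Freiling \cite{Fr86}).
Fix a measure preserving Borel bijection $\psi:\can\longrightarrow X$ and a
non-null set $Z\subseteq\cX\times\can$ of size $\non(\cN)$. Translations of
$\can$ preserve measure, so by \ref{twosides}(i) the sets
\[H_{a,r}=\big\{(b,s):(b,\psi(r+s))\in E_a\big\}\ \mbox{ and }\
H'_{b,s}=\big\{(a,r):(a,\psi(r+s))\in F_b\big\}\]
are null subsets of $\cX\times\can$. Given $(b,s)\in\cX\times\can$, pick
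$(a,r)\in Z\setminus H'_{b,s}$. Then $(b,s)\in H_{a,r}$ by
\ref{twosides}(ii). Thus the null sets $H_{a,r}$ for $(a,r)\in Z$ cover
$\cX\times\can$.
\end{proof}

The proof used $h$ only on the maps $S_a$ and $T_b$. So if
$\non(\cN)<\cov(\cN)$, then already the orthogonal group of the Hilbert space,
acting on the Gaussian measure, cannot be lifted.

\begin{corollary}
\label{random}
After adding at least $\aleph_2$ random reals with a measure algebra, $\Aut$
has no lifting. Consequently, each of the statements ``$\Aut$ has a lifting''
and ``$\Aut$ has a Borel lifting'' is independent of ZFC.
\end{corollary}

\begin{proof}
In such an extension $\non(\cN)=\aleph_1<\cov(\cN)$ (see \cite{BaJu95}). Apply
Theorems \ref{nolifting} and \ref{tornquist}.
\end{proof}

\section{Borel liftings and Cohen reals}
Here we show that Proposition \ref{positive} cannot be improved to give Borel
maps. First we check that a lifting chooses between any real and its
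complement, relative to any infinite set $A\subseteq\omega$. If the lifting is
Borel, then this choice can be computed from a code attached to the real and a
code attached to $A$. Then we use ladders of Cohen reals, as in \cite[Section
3]{RoSh14}, to make such a computation impossible. Unlike in \cite{RoSh14},
the parts to be glued are selected generically, so no preparatory forcing is
needed.

\begin{context}
In this section $X=[0,1)\times2\times2$, with the product of Lebesgue measure
and the uniform measures. The lexicographic order of $X$ is denoted by
$\prec$. We let $J_n=[2^{-n-1},2^{-n})$ for $n<\omega$.
\end{context}

\begin{definition}
\label{UVZ}
For a Borel set $E\subseteq[0,1)$ we define measure preserving involutions
$U_E,V_E,Z_E$ of $X$. They fix $(t,i,j)$ if $t\notin E$, and for $t\in E$
\[U_E(t,i,j)=(t,i+1,j),\quad V_E(t,i,j)=(t,i,j+i),\quad
Z_E(t,i,j)=(t,i,j+1).\]
For $A\subseteq\omega$, the maps $U_A,V_A,Z_A$ are those given by
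$E=\bigcup_{n\in A}J_n$.
\end{definition}

\begin{observation}
\label{identities}
For $A,B\subseteq\omega$ we have $Z_AZ_B=Z_{A\triangle B}$ and
$(U_BV_A)^2=Z_{A\cap B}$.
\end{observation}

\begin{lemma}
\label{points}
Let $h$ be a lifting and let $A\subseteq\omega$ be infinite. Then there is
$x\in X$ such that
\begin{enumerate}
\item[$(\otimes)^h_A$] $h(Z_A)x\neq x$, while $h(Z_F)x=x$ for all finite
  $F\subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\{n_0<n_1<\ldots\}$ and let $r_k$ be the measure of $\bigcup_{\ell\geq
k}J_{n_\ell}$. All the numbers $r_k$ belong to the countable group $Q$
generated by $r_0$ and the rationals. Choose a point $x'=(t,i,j)$ such that
$t\notin Q$ and $h(Z_E)x'=Z_Ex'$ whenever $E$ is a finite union of intervals
with endpoints in $Q$. Almost every point will do. Since $Q$ is dense, we may
find intervals $[0,1)\supseteq K_0\supseteq K_1\supseteq\ldots$ with endpoints
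in $Q$ such that $K_k$ contains $t$ and has length $r_k$. Then $h(Z_{K_0})$
moves $x'$, and each $h(Z_{K_k\setminus K_{k+1}})$ fixes $x'$.

The sets $K_k\setminus K_{k+1}$ and $J_{n_k}$ have the same measure. So there
is a measure preserving Borel bijection $\varphi$ of $[0,1)$ which, for every
$k$, maps the former onto the latter modulo a null set. Let $g\in\Aut$ be the
class of $\varphi\times{\rm id}\times{\rm id}$. In $\Aut$ we have
\[gZ_{K_k\setminus K_{k+1}}g^{-1}=Z_{\{n_k\}}\quad\mbox{ and }\quad
gZ_{K_0}g^{-1}=Z_A.\]
Hence $x=h(g)x'$ is as required.
\end{proof}

\begin{definition}
\label{taudef}
Suppose that $x$ satisfies $(\otimes)^h_A$. For $B\subseteq\omega$ we let
$\tau(h,A,x,B)=0$ if
\[\big(h(U_B)h(V_A)\big)^2x\ \prec\
\big(h(U_{\omega\setminus B})h(V_A)\big)^2x,\]
and $\tau(h,A,x,B)=1$ otherwise.
\end{definition}

\begin{observation}
\label{tauobs}
If $x$ satisfies $(\otimes)^h_A$, $i<2$ and $B(k)=B'(k)+i$ for all but
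finitely many $k\in A$, then $\tau(h,A,x,B)=\tau(h,A,x,B')+i$.
\end{observation}

\begin{proof}
By \ref{identities}, the points compared in \ref{taudef} are $h(Z_{A\cap B})x$
and $h(Z_{A\setminus B})x=h(Z_{A\cap B})h(Z_A)x$. By $(\otimes)^h_A$ they are
distinct, and they are not affected by finite changes of $A\cap B$. Replacing
$B$ with its complement interchanges them.
\end{proof}

\begin{context}
\label{ladders}
We fix infinite sets $A_\xi\subseteq\omega$ (for $\xi<\omega_1$) with pairwise
finite intersections. We let $S=\{\delta<\omega_2:\cf(\delta)=\omega_1\}$, and
for $\delta\in S$ we fix a strictly increasing cofinal function
$\eta_\delta:\omega_1\longrightarrow\delta$. Note that for distinct
$\delta,\delta'\in S$ the set $\{\xi:\eta_\delta(\xi)=\eta_{\delta'}(\xi)\}$ is
countable.
\end{context}

\begin{definition}
\label{fordef}
The forcing notion $\bbP$ is defined as follows.

\noindent\emph{A condition in $\bbP$} is a tuple
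$p=(n,u,v,w,\sigma,\rho,\vare)$, whose terms are also written $n^p,u^p,\ldots$,
such that
\begin{enumerate}
\item[(a)] $n<\omega$, and $u\subseteq\omega_1$,
  $v\subseteq\omega_2\times\omega_1$ and $w\subseteq S$ are finite sets,
\item[(b)] the sets $A_\xi\setminus n$ for $\xi\in u$ are pairwise disjoint,
\item[(c)] $(\eta_\delta(\xi),\xi)\in v$ for all $\delta\in w$ and $\xi\in u$,
\item[(d)] $\sigma:w\times n\longrightarrow2$, $\rho:v\times n\longrightarrow2$
  and $\vare:w\times u\longrightarrow2$.
\end{enumerate}

\noindent\emph{The order of $\bbP$:} $p\leq q$ if and only if each term of $p$
is included in the corresponding term of $q$, and for all $\delta\in w^p$,
$\xi\in u^p$ and $k\in A_\xi\cap[n^p,n^q)$ we have
\begin{enumerate}
\item[$(\boxtimes)$]\qquad
  $\sigma^q(\delta,k)=\rho^q(\eta_\delta(\xi),\xi,k)+\vare^p(\delta,\xi)$.
\end{enumerate}

The \emph{support} of $p$ is
$\supp(p)=w^p\cup\{\beta:(\exists\xi)((\beta,\xi)\in v^p)\}\subseteq\omega_2$.
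We let $\dot{B}_\delta(k)$, $\dot{c}_{\beta,\xi}(k)$ and
$\dot{\vare}(\delta,\xi)$ be names for the values $\sigma^p(\delta,k)$,
$\rho^p(\beta,\xi,k)$ and $\vare^p(\delta,\xi)$ given by the conditions $p$ in
the generic filter.
\end{definition}

\begin{proposition}
\label{forprop}
$\bbP$ is a ccc forcing notion of size $\aleph_2$. For each $\xi<\omega_1$ the
conditions $p$ with $\xi\in u^p$ are dense. It is forced that
$\dot{B}_\delta,\dot{c}_{\beta,\xi}\in\can$, and that for all $\delta\in S$ and
$\xi<\omega_1$
\[\dot{B}_\delta(k)=\dot{c}_{\eta_\delta(\xi),\xi}(k)+\dot{\vare}(\delta,\xi)
\quad\mbox{ for all but finitely many }k\in A_\xi.\]
\end{proposition}

\begin{proof}
The relation $\leq$ is transitive, because a stronger condition imposes all
the equations $(\boxtimes)$ of a weaker one. Any condition $p$ has extensions
with arbitrarily large $n$. Indeed, each $k\geq n^p$ belongs to $A_\xi$ for at
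most one $\xi\in u^p$, so the new values of $\rho$ may be chosen at will and
then $(\boxtimes)$ may be solved for $\sigma$. (In particular the reals
$\dot{c}_{\beta,\xi}$ are Cohen over $\bV$.) Once $n$ is large enough for (b),
we may add a given element to $u$, $v$ or $w$, enlarge $v$ to satisfy (c), and
extend $\sigma,\rho,\vare$ arbitrarily. This gives all assertions except the
chain condition.

Suppose we are given $\aleph_1$ conditions. Passing to an uncountable
subfamily we may assume that
\begin{enumerate}
\item[$(*)_1$] they have the same $n$, and their terms $u,v,w$ form
  $\Delta$--systems with roots $u^*,v^*,w^*$,
\item[$(*)_2$] their functions $\sigma,\rho,\vare$ agree on $w^*\times n$,
  $v^*\times n$ and $w^*\times u^*$, respectively,
\item[$(*)_3$] for each $p$ in the family and $\xi\in u^p\setminus u^*$, the
  ordinals $\eta_\delta(\xi)$ for $\delta\in w^*$ are pairwise distinct.
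\end{enumerate}
(By \ref{ladders}, only countably many conditions have to be discarded for
$(*)_3$.) Let $p_0,p_1$ be two members of the family. Put $u=u^{p_0}\cup
u^{p_1}$ and $w=w^{p_0}\cup w^{p_1}$, and take $n'\geq n$ such that the sets
$A_\xi\setminus n'$ for $\xi\in u$ are pairwise disjoint. For each
$k\in[n,n')$ we have to solve simultaneously the equations $(\boxtimes)$
imposed at $k$ by $p_0$ and by $p_1$.

Assume first that $k\in A_\xi$ for some $\xi\in u^*$. By (b), this is the only
$\xi\in u$ with $k\in A_\xi$. Let all values of $\rho$ at $k$ be $0$, and let
$\sigma(\delta,k)=\vare^{p_i}(\delta,\xi)$ for $\delta\in w^{p_i}$, $i<2$. By
$(*)_2$ there is no conflict.

Otherwise, for each $i<2$ there is at most one $\xi_i\in u^{p_i}$ with $k\in
A_{\xi_i}$, and it is not in $u^*$. So $\xi_0\neq\xi_1$ if both exist. For
$\delta\in w^*$ put
\[\sigma(\delta,k)=0\quad\mbox{ and }\quad
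\rho(\eta_\delta(\xi_i),\xi_i,k)=\vare^{p_i}(\delta,\xi_i)\ \mbox{ whenever
$\xi_i$ exists.}\]
By $(*)_3$ there is no conflict. Let the other values of $\rho$ at $k$ be $0$.
Each $\delta\in w\setminus w^*$ occurs in at most one equation, which we solve
for $\sigma(\delta,k)$.

Finally we enlarge $v^{p_0}\cup v^{p_1}$ to satisfy (c), keep the values given
by $p_0$ and $p_1$, and fill in all missing values arbitrarily. The result is
a condition stronger than both $p_0$ and $p_1$.
\end{proof}

The following lemma rewrites the tail of one Cohen real without changing the
real at the top of the ladder.

\begin{lemma}
\label{flip}
Assume that $p\in\bbP$, $\xi\in u^p$, $\delta\in S\setminus w^p$ and
$\beta=\eta_\delta(\xi)$. Let
\[\Phi=\{\delta'\in S\setminus\{\delta\}:\eta_{\delta'}(\xi)=\beta\}.\]
Then there is an automorphism $\pi$ of the partial order $\{q\in\bbP:q\geq p\}$
such that for every $q\geq p$:
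\begin{enumerate}
\item[(i)] if $\delta\in w^q$, then
  $\vare^{\pi(q)}(\delta,\xi)=\vare^q(\delta,\xi)+1$ and
  $\sigma^{\pi(q)}(\delta,\cdot)=\sigma^q(\delta,\cdot)$,
\item[(ii)] if $r\in\bbP$ and $\supp(r)\cap(\Phi\cup\{\beta\})=\emptyset$, then
  $r\leq q$ if and only if $r\leq\pi(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $\pi(q)$ is obtained from $q$ by adding $1$ to those of the
following values which are defined:
\begin{itemize}
\item $\rho^q(\beta,\xi,k)$ for $k\in A_\xi\setminus n^p$,
\item $\sigma^q(\delta',k)$ for $\delta'\in\Phi$ and $k\in A_\xi\setminus n^p$,
\item $\vare^q(\delta,\xi)$.
\end{itemize}
Then (i) holds, and $\pi(p)=p$ because $\delta\notin w^p$.

Suppose that $p\leq q\leq q'$. The terms of $\pi(q)$ are included in those of
$\pi(q')$. Consider the equation $(\boxtimes)$ for $\delta'\in w^q$, $\xi'\in
u^q$ and $k\in A_{\xi'}\cap[n^q,n^{q'})$. If $\xi'\neq\xi$, then $k\notin A_\xi$
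by \ref{fordef}(b), and none of the three values in the equation is changed.
The same is true if $\xi'=\xi$ and $\delta'\notin\Phi\cup\{\delta\}$. If
$\xi'=\xi$ and $\delta'\in\Phi$, then exactly the values of $\sigma$ and $\rho$
are changed. If $\xi'=\xi$ and $\delta'=\delta$, then exactly the values of
$\rho$ and $\vare$ are changed. In every case the equation remains true, so
$\pi(q)\leq\pi(q')$. In particular $\pi(q)\geq p$ for $q\geq p$. Since
$\pi\circ\pi$ is the identity, $\pi$ is an automorphism.

Let $r$ be as in (ii). Then $w^r\cap\Phi=\emptyset$ and $(\beta,\xi)\notin v^r$,
so by \ref{fordef}(c) also $(\delta,\xi)\notin w^r\times u^r$. Thus the
statement ``$r\leq q$'' refers to none of the changed values.
\end{proof}

\begin{theorem}
\label{main}
Let $\lambda=\lambda^{\aleph_0}\geq\aleph_2$. Then $\bbP\times\bbC_\lambda$ is a
ccc forcing notion and
\[\forces_{\bbP\times\bbC_\lambda}\mbox{`` }\cov(\cM)=\gc=\lambda\
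\mbox{ and $\Aut$ has no Borel lifting ''.}\]
\end{theorem}

\begin{proof}
The product is ccc by \ref{forprop}, and it has size
$\lambda=\lambda^{\aleph_0}$. It adds $\lambda$ Cohen reals over the extension
by $\bbP$, so it forces $\cov(\cM)=\gc=\lambda$.

We apply the notation of \ref{fordef} to conditions in the product by
referring to their first coordinates. Lemma \ref{flip} holds for the product,
with $\pi$ acting trivially on the second coordinate. Every name for a real is
equivalent to a canonical one, given by countably many countable maximal
antichains which decide its digits. The \emph{support} of a canonical name is
the union of the supports of the conditions in these antichains. It is a
countable subset of $\omega_2$. Points of $X$ and Borel maps from $X$ to $X$
are coded by reals in the usual way.

Assume that some condition $p^*$ forces that $\dot{h}$ is a Borel lifting. By
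\ref{points}, for each $\xi<\omega_1$ there is a name $\dot{x}_\xi$ such that
$p^*$ forces ``$\dot{x}_\xi$ satisfies $(\otimes)^{\dot{h}}_{A_\xi}$''. We
abbreviate $\tau(\dot{h},A_\xi,\dot{x}_\xi,\cdot)$ to $\dot{\tau}_\xi(\cdot)$.
Now we make five choices, in this order.
\begin{enumerate}
\item[$(\circledast)_1$] For $\xi<\omega_1$ let $\dot{s}_\xi$ be a canonical
  name for a real which is forced by $p^*$ to code $\dot{x}_\xi$ and
  $\dot{h}(V_{A_\xi})$. Let $\alpha<\omega_2$ be such that the supports of all
  the names $\dot{s}_\xi$ are included in $\alpha$.
\item[$(\circledast)_2$] For $\beta<\omega_2$ and $\xi<\omega_1$ let
  $p_{\beta,\xi}\geq p^*$ and $i_{\beta,\xi}<2$ be such that $\xi\in
  u^{p_{\beta,\xi}}$ and
  $p_{\beta,\xi}\forces\dot{\tau}_\xi(\dot{c}_{\beta,\xi})=i_{\beta,\xi}$.
\item[$(\circledast)_3$] Let $\delta\in S$ be such that $\delta>\alpha$ and
  $\supp(p_{\beta,\xi})\subseteq\delta$ for all $\beta<\delta$ and
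  $\xi<\omega_1$. (These demands hold on a club of $\omega_2$.)
\item[$(\circledast)_4$] Let $\dot{s}$ be a canonical name for a real which is
  forced by $p^*$ to code $\dot{h}(U_{\dot{B}_\delta})$ and
  $\dot{h}(U_{\omega\setminus\dot{B}_\delta})$, and let $\Sigma$ be its support.
\item[$(\circledast)_5$] Let $\xi<\omega_1$ be such that
  $\beta=\eta_\delta(\xi)$ is not in $\alpha\cup\Sigma$, and
  $\eta_{\delta'}(\xi)\neq\beta$ for all $\delta'\in(\Sigma\cap
  S)\setminus\{\delta\}$. (By \ref{ladders}, this excludes only countably many
  $\xi$.)
\end{enumerate}
Put $p=p_{\beta,\xi}$ and $i=i_{\beta,\xi}$. By $(\circledast)_2$ and
$(\circledast)_3$, Lemma \ref{flip} applies to $p,\xi,\delta$. Let $\Phi$ and
$\pi$ be as there. All elements of $\Phi$ are above $\beta$, so
$(\circledast)_5$ implies that
\begin{enumerate}
\item[$(\circledast)_6$] $\Phi\cup\{\beta\}$ is disjoint from
  $\alpha\cup\Sigma$.
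\end{enumerate}

Let $G\subseteq\bbP\times\bbC_\lambda$ be generic over $\bV$ with $p\in G$, and
let $G'$ be the filter generated by $\{\pi(q):p\leq q\in G\}$. Then $G'$ is
generic over $\bV$, it contains $p$, and $\bV[G']=\bV[G]$. By \ref{forprop},
\ref{tauobs} and $(\circledast)_2$,
\[p\forces\dot{\tau}_\xi(\dot{B}_\delta)=i+\dot{\vare}(\delta,\xi).\]
By \ref{flip}(i), the filters $G$ and $G'$ give different values to
$\dot{\vare}(\delta,\xi)$. Hence they give different values to
$\dot{\tau}_\xi(\dot{B}_\delta)$.

On the other hand, by $(\circledast)_6$ and \ref{flip}(ii), a condition
occurring in $\dot{s}_\xi$ or in $\dot{s}$ belongs to $G$ if and only if it
belongs to $G'$. So $G$ and $G'$ interpret these two names in the same way.
Since $\bV[G]=\bV[G']$, they also give the same values to
\[\dot{x}_\xi,\quad\dot{h}(V_{A_\xi}),\quad\dot{h}(U_{\dot{B}_\delta})\quad
\mbox{and}\quad\dot{h}(U_{\omega\setminus\dot{B}_\delta}).\]
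By \ref{taudef}, this point and these three maps determine
$\dot{\tau}_\xi(\dot{B}_\delta)$, a contradiction.
\end{proof}

Theorem \ref{main} and Proposition \ref{positive} together give the following.

\begin{corollary}
\label{separate}
It is consistent, with $\gc=\aleph_2$ or with $\gc$ arbitrarily large, that
$\Aut$ has a lifting but has no Borel lifting.
\end{corollary}

\section{Open problems}

We know of no Borel lifting of $\Aut$ in a model where CH fails. In
particular, the Cohen half of T\"ornquist's question about Cohen and random
extensions is answered here only for measurable maps (by \ref{positive}).

\begin{problem}
Does the existence of a Borel lifting of $\Aut$ imply CH? Is there one in the
Cohen model, or under ${\bf MA}+\neg{\rm CH}$?
\end{problem}

The sufficient condition of \ref{positive} and the necessary condition of
\ref{nolifting} do not meet.

\begin{problem}
Does $\non(\cN)=\gc$ imply that $\Aut$ has a lifting? Is there a lifting in the
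Sacks model?
\end{problem}

The subgroup used in \ref{nolifting} is generated by two families of
involutions which commute with each other, but it is not abelian.

\begin{problem}
Is it consistent that some abelian subgroup of $\Aut$ cannot be lifted?
\end{problem}

\end{document}
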